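# Spin Precession in Dynamical Chern-Simons Gravity at Next-to-Next-to-Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin precession modulates the gravitational waves from a black hole binary, and it responds to any change in how spinning bodies interact. In dynamical Chern-Simons gravity, this change has been known only at leading post-Newtonian order. We here extend it by two orders, working to first order in the coupling and second order in the spins. We derive the conservative two-body action through fourth post-Newtonian order. From it we obtain the orbit-averaged precession equations, at next-to-leading order for eccentric orbits and at next-to-next-to-leading order for circular orbits, for any mass ratio and spin directions. The equations retain seven constants of motion and agree with the known black hole solution in the test-body limit. For equal masses and equal spin vectors the leading modifications nearly cancel, and the new terms exceed them above roughly 45 Hz in a $20M_\odot$ binary.

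## I. Introduction

Gravitational wave observations have made compact binaries a laboratory for General Relativity (GR). When the spins of two black holes (BHs) are tilted, the spins and the orbital plane precess, and the signal is modulated [1]. The modulation measures the spin couplings of the binary, which depend on the theory of gravity.

Dynamical Chern-Simons (dCS) gravity [2] is a natural target for such measurements, because it leaves isolated nonrotating BHs unchanged. A rotating BH acquires a scalar dipole moment [3] and a shifted mass quadrupole [4]. Their leading effects on binaries, which enter at second post-Newtonian (2PN) order, were identified in [5,6]. Loutrel, Tanaka and Yunes [7] built a point-particle effective field theory (EFT) for these BHs, derived the leading-order (LO) precession equations, and found seven constants of motion. Waveforms based on those equations followed in [8]. Other work has treated scattering at linear order in spin [9] and generalized the point-particle action for extreme mass ratios [10].

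To our knowledge, the dCS precession equations have not been taken beyond LO. In GR, by contrast, the interactions quadratic in spin have long been known at next-to-leading order (NLO, or 3PN) [11] and next-to-next-to-leading order (NNLO, or 4PN) [12].

We here compute the dCS terms at both orders. We evaluate the perturbation of the action on the GR solution, a method used for tides in [13]. The closest calculation we know is that for electric and magnetic dipoles in [14]. The response of the binary to a shifted quadrupole can be taken from [11,12]. The new ingredients are the scalar interactions at NLO and NNLO, including the gravitational pull of one body on the scalar field of the other, and the resulting precession equations.

Section II reviews the EFT and shows which couplings are needed. Sections III and IV derive the scalar action, given by Eqs. (6), (10) and (11). Section V averages over the orbit. The main result is the precession equation (27), with coefficients in Eq. (17) for eccentric orbits and Eq. (26) for circular orbits. Section VI presents checks, conserved quantities and the size of the new terms, and Sec. VII concludes.

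We set $G=c=1$. Body $A=1,2$ has position $\mathbf y_A$, mass $m_A$ and spin $\mathbf S_A$, and $B$ labels its companion. We define $M=m_1+m_2$, $X_A=m_A/M$, $\eta=X_1X_2$, $r\mathbf n=\mathbf y_1-\mathbf y_2$, $\mathbf v=\mathbf v_1-\mathbf v_2$ and $r_A\mathbf n_A=\mathbf x-\mathbf y_A$. The orbital angular momentum is $L\boldsymbol\ell$, and $\boldsymbol\lambda=\boldsymbol\ell\times\mathbf n$. We write $Y_A=\boldsymbol\ell\cdot\mathbf S_A$, and $\perp$ denotes projection onto the orbital plane.

## II. Black Hole Binaries in dCS Gravity

In terms of the field $\vartheta$ and couplings $(\alpha_4,\beta)$ of [7], let $\varphi=\sqrt{4\pi\beta}\,\vartheta$ and $\xi=16\pi\alpha_4^2/\beta$. The action is

$$
\mathcal S=\frac1{16\pi}\int d^4x\sqrt{-g}\left[R-2\nabla_\mu\varphi\nabla^\mu\varphi+2\sqrt\xi\,\varphi\,{}^\star\!RR\right].\tag{1}
$$

Each BH is described by its GR worldline action plus

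$$
\delta\mathcal S_A=\int d\tau_A\left[d_A^\mu\nabla_\mu\varphi+\frac{\delta C_A}{2m_A}R_{\mu\alpha\nu\beta}S_A^\mu u_A^\alpha S_A^\nu u_A^\beta\right].\tag{2}
$$

Matching to the slowly rotating solution gives [7]

$$
d_A^\mu=\frac{5\sqrt\xi}{4m_A^2}S_A^\mu,\qquad \delta C_A=-\frac{201}{112}\zeta_A,\tag{3}
$$

where $\zeta_A=\xi/m_A^4$. We also use $\zeta_{12}=\xi/(m_1m_2)^2$.

We must first verify that Eq. (2) suffices at 4PN order. We use dimensional regularization, so dimensional analysis fixes the order of each coupling. A term $\zeta m^{k+2}v^{2l}/r^{k+1}$ in the Lagrangian is of order $(k+l)$PN. Three kinds of terms could compete with those we keep.

1. *Higher multipoles.* Equatorial symmetry allows only even mass moments, odd current moments and odd scalar moments. A moment of rank $l$ contains at least $l$ spins, so those omitted from Eq. (2) are at least cubic in spin.
2. *Induced moments.* Shift symmetry requires them to be built from $\nabla\varphi$ and the curvature. Both fall off as $r^{-3}$, so these terms scale as $r^{-6}$ and start at 5PN order.
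3. *The Pontryagin term between the bodies.* It contains one electric and one magnetic curvature. Its largest contribution scales as $\sqrt\xi\,d\,m^2v/r^5$, which is of 4.5PN order.

To our accuracy, the binary therefore consists of two GR particles with shifted quadrupoles and with dipoles that source a minimally coupled scalar.

## III. EFT: Reduced Action

We now eliminate the fields, using time-symmetric Green functions to isolate the conservative dynamics. The GR action is stationary with respect to the metric. The $O(\xi)$ part of the reduced action is thus found by evaluating the new terms on the GR metric, and the dCS metric perturbation is never needed.

The second term of Eq. (2) gives the known GR quadrupole Lagrangian, with coefficient $\delta C_A$. The scalar terms are already quadratic in spin, so for them the nonspinning metric is enough.

In harmonic coordinates, write $\sqrt{-g}\,g^{\mu\nu}=\eta^{\mu\nu}-h^{\mu\nu}$. The near-zone metric [15] gives, at lowest order,

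$$
h^{\mu\nu}\partial_\mu\varphi\partial_\nu\varphi=4\sum_A\frac{m_A}{r_A}(\partial_t\varphi+\mathbf v_A\cdot\nabla\varphi)^2+4P^{ij}\partial_i\varphi\partial_j\varphi,\tag{4}
$$

$$
\nabla^2P^{ij}=-\partial_iU\partial_jU+\tfrac12\delta_{ij}|\nabla U|^2,\qquad U=\sum_A\frac{m_A}{r_A}.\tag{5}
$$

Equation (4) is smaller than $|\nabla\varphi|^2$ by $v^4$. The scalar therefore propagates as in flat space through NLO, and at NNLO Eq. (4) need only be inserted once.

Flat propagation produces the exchange action

$$
\mathcal S_{\rm ex}=\int dt_1dt_2\,(D_1^\mu\partial_{1\mu})(D_2^\nu\partial_{2\nu})\,\delta(\Delta\cdot\Delta),\qquad D_A^\mu=\frac{d\tau_A}{dt}d_A^\mu .\tag{6}
$$

Here $\Delta^\mu=y_1^\mu(t_1)-y_2^\mu(t_2)$, and four-vectors are contracted with $\eta_{\mu\nu}$. The PN expansion follows from

$$
\delta(\Delta\cdot\Delta)=\sum_k\frac{|\boldsymbol\Delta|^{2k-1}}{(2k)!}\,\delta^{(2k)}(t_1-t_2).
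$$

The analogous self-terms vanish upon regularization. The vector $d_A^\mu$ is orthogonal to $u_A^\mu$ and has constant norm in the regularized metric. At body 1 this metric is [15]

$$
\begin{aligned}
g_{00}&=-1+\frac{m_2}{r}\Big[2+4v_2^2-(\mathbf n\cdot\mathbf v_2)^2-\frac{3m_1+2m_2}{r}\Big],\qquad g_{0i}=-\frac{4m_2}{r}v_2^i,\\
g_{ij}&=\delta_{ij}+\frac{m_2}{r}\Big\{\Big[2-(\mathbf n\cdot\mathbf v_2)^2+\frac Mr\Big]\delta_{ij}+4v_2^iv_2^j+\frac{m_2-8m_1}{r}n^in^j\Big\}.
\end{aligned}\tag{7}
$$

In Eq. (4) we may use the LO field $\varphi=\varphi_1+\varphi_2$, where $\varphi_A=\mathbf d_A\cdot\mathbf n_A/r_A^2$ and $\mathbf d_A$ is the rest-frame dipole. Since $(\partial_t+\mathbf v_A\cdot\nabla)\varphi_A=0$ at this order, the remaining Lagrangian is

$$
\mathcal L_{\rm bulk}=\frac1{2\pi}\int d^3x\Big[\sum_A\frac{m_B}{r_B}(\mathbf v\cdot\nabla\varphi_A)^2+P^{ij}\partial_i\varphi\partial_j\varphi\Big].\tag{8}
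$$

## IV. Near-Zone Field Integrals

We split Eq. (8) as $\mathcal L_{11}+\mathcal L_{22}+\mathcal L_{12}$, according to the dipoles that appear. The solution of Eq. (5) is

$$
P^{ij}=\sum_A\frac{m_A^2n_A^in_A^j}{4r_A^2}+m_1m_2\Pi_{ij},
$$

with $\Pi_{ij}$ given in Appendix A.

### A. Terms Quadratic in One Dipole

Let $c=\mathbf d_1\cdot\mathbf n_1$. Direct differentiation shows that

$$
W_{ij}=\frac{3(d_1^2-3c^2)n_1^in_1^j+4c\,d_1^{(i}n_1^{j)}+(3c^2-d_1^2)\delta_{ij}}{8r_1^4}\tag{9}
$$

satisfies $\nabla^2W_{ij}=\partial_i\varphi_1\partial_j\varphi_1$, and that $W_{ij}-\frac12\delta_{ij}W_{kk}$ is divergence free. The velocity term of Eq. (8) is then $-2m_2v^iv^jW_{ij}(\mathbf y_2)$.

In the $m_1m_2$ term, we move the Laplacian from $W_{ij}$ onto $P^{ij}$, use Eq. (5), and integrate by parts once more. This gives

$$
\frac{m_1m_2}{\pi}\int\frac{d^3x}{r_2}\,W_{ij}\partial_{ij}\frac1{r_1},\qquad
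W_{ij}\partial_{ij}\frac1{r_1}=\frac{3d_1^2-5c^2}{4r_1^7}=\nabla^2\Big[\frac{d_1^2}{60r_1^5}-\frac{5(3c^2-d_1^2)}{168r_1^5}\Big].
$$

The $m_1^2$ term has no scale and vanishes. For the $m_2^2$ term we use the Riesz formula

$$
\int d^3x\,r_1^ar_2^b=\pi^{3/2}\frac{\Gamma(\frac{a+3}2)\Gamma(\frac{b+3}2)\Gamma(-\frac{a+b+3}2)}{\Gamma(-\frac a2)\Gamma(-\frac b2)\Gamma(\frac{a+b+6}2)}\,r^{a+b+3}.
$$

After averaging about the axis $\mathbf n$, the integrand is a quartic polynomial in $(r_1^2,r_2^2)$ divided by $r_1^{10}r_2^4$. Every monomial has even $a$ and $b$ with $a+b\le-6$, so this term also vanishes. Hence

$$
\mathcal L_{11}=-2m_2v^iv^jW_{ij}(\mathbf y_2)+\frac{m_1m_2}{r^5}\Big\{\frac5{42}\big[3(\mathbf d_1\cdot\mathbf n)^2-d_1^2\big]-\frac{d_1^2}{15}\Big\},\tag{10}
$$

and $\mathcal L_{22}$ follows from $1\leftrightarrow2$.

### B. Dipole-Dipole Terms

We next need $\pi^{-1}\int d^3x\,P^{ij}\partial_i\varphi_1\partial_j\varphi_2$. The $m_1^2$ part of $P^{ij}$ is divergence free, and

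$$
\frac{n_1^in_1^j}{r_1^2}\partial_{ij}\varphi_1=\frac{6c}{r_1^6}=\frac35\nabla^2\frac{c}{r_1^4}.
$$

This part therefore contributes $\frac35m_1^2\,\mathbf d_2\cdot\nabla(c/r_1^4)$, evaluated at $\mathbf y_2$. The $m_2^2$ part is analogous. Appendix A shows that the mixed part is $m_1m_2d_1^ad_2^b(14\delta_{ab}-30n_an_b)/r^5$. The sum is

$$
\mathcal L_{12}=\frac{M^2}{r^5}\Big[\frac{3+64\eta}5\,\mathbf d_1\cdot\mathbf d_2-(3+24\eta)(\mathbf d_1\cdot\mathbf n)(\mathbf d_2\cdot\mathbf n)\Big].\tag{11}
$$

Equations (6), (7), (10) and (11) specify the scalar action through NNLO for any orbit.

## V. Expansion of the Orbit-Averaged Dynamics

### A. Averaging

Write the GR action in canonical variables $(\mathbf r,\mathbf p,\mathbf S_A)$. Using the GR equations of motion inside the perturbation $\delta\mathcal L$ amounts to an $O(\xi)$ redefinition of these variables [16]. The brackets then keep their usual form, and $\delta H=-\delta\mathcal L$.

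Since $\delta H$ is quadratic in spin, it can be evaluated on a nonspinning orbit that carries spins rotating about $\boldsymbol\ell$. We label the orbit by

$$
j=\frac{L}{\eta M^2},\qquad N=\frac{I_r+L}{\eta M^2},\qquad e^2=1-\frac{j^2}{N^2},
$$

where $I_r$ is the radial action. Let $\Omega_r$ and $\Omega$ be the radial and azimuthal frequencies, and $\Omega_A$ the mean spin precession rates. At leading order,

$$
\Omega-\Omega_r=\frac{3\Omega_r}{j^2},\qquad \Omega_A=\frac{\omega_A\Omega_r}{j^2},\qquad \omega_A=2\eta+\tfrac32X_B^2\le\tfrac32.\tag{12}
$$

Reflection symmetry about the orbital plane restricts the frequencies in $\delta H$ to

$$
k\Omega_r,\qquad k\Omega_r\pm(\Omega_1-\Omega_2),\qquad k\Omega_r\pm(2\Omega-\Omega_A-\Omega_{A'}),
$$

with $k$ an integer and $A,A'\in\{1,2\}$. We keep the $k=0$ terms of the first two families. All others are removed by a canonical transformation whose generator has zero mean.

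The only PN-suppressed divisor in this transformation is $(6-\omega_A-\omega_{A'})\Omega_r/j^2$, which cannot vanish by Eq. (12). We never divide by $\Omega_1-\Omega_2$, so equal masses are allowed. The result is $\delta\bar H=-\langle\delta\mathcal L\rangle$, averaged over both orbital angles at fixed $(N,j)$.

The rest-frame spins differ from the uniformly precessing canonical ones by periodic rotations about $\boldsymbol\ell$. By time reversal, the rotation angles are odd in the radial phase. They are of 1PN order, and they vanish on circular orbits.

### B. Eccentric Orbits at NLO

At this order Eq. (7) gives

$$
D_A^0=\mathbf v_A\cdot\mathbf d_A,\qquad \mathbf D_A=\Big(1-\frac{2m_B}r-\frac{v_A^2}2\Big)\mathbf d_A+\frac12D_A^0\mathbf v_A .
$$

Integration by parts turns the $D_A^0$ coupling into a dipole $-D_A^0\mathbf v_A$ and a charge $-\dot{\mathbf v}_A\cdot\mathbf d_A$. Terms with $\dot{\mathbf d}_A$ are of NNLO. We expand Eq. (6), insert the Newtonian accelerations, and pass to the center-of-mass frame. With $T_{ij}=\partial_{ij}r^{-1}$, the Hamiltonian is $d_1^id_2^j(T_{ij}+A_{ij})$, where

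$$
A_{ij}=-\Big[\frac{2M}r+\frac{1-2\eta}2v^2\Big]T_{ij}-\frac{X_2^2}2v^iv^kT_{kj}-\frac{X_1^2}2v^jv^kT_{ki}-\frac\eta2v^kv^l\partial_{ijkl}r-\frac{Mn^in^j}{r^4}.\tag{13}
$$

The antisymmetric part is odd in $\dot r$ and averages to zero. The average is axisymmetric about $\boldsymbol\ell$, so we need only

$$
r^3A_{\ell\ell}=\frac{2M}r+\frac{1-\eta}2v^2-\frac{3\eta}2\dot r^2,\qquad r^3A_{kk}=\frac{v^2-3\dot r^2}2-\frac Mr.\tag{14}
$$

The quadrupole Hamiltonian is the part of Eq. (23) of [11] proportional to $C_Q$. In the center-of-mass frame it reads $(m_2\delta C_1/2m_1)S_1^iS_1^j(T_{ij}+B_{ij})$, where $B_{ij}$ is trace free and

$$
r^3B_{\ell\ell}=\Big(3X_2-\frac{3\eta}2\Big)\dot r^2-\Big(\frac32+X_2+\frac\eta2\Big)v^2+(1+3X_2)\frac Mr.\tag{15}
$$

The LO tensor must be averaged over the 1PN orbit, which gives $\langle T_{ij}\rangle=\frac12\langle r^{-3}\rangle(\delta_{ij}-3\ell_i\ell_j)$. The periodic spin rotations drop out at this order, because their odd angles multiply the even function $r^{-3}$.

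We write the result, here and at NNLO, as

$$
\begin{aligned}
\delta\bar H=\frac1{2M^3}\Big\{&\frac{25}{16}\zeta_{12}\big[K_\perp\,\mathbf S_1^\perp\cdot\mathbf S_2^\perp-2K_\parallel Y_1Y_2\big]\\
&-\frac{201}{224}\sum_A\frac{m_B}{m_A}\zeta_AK_A(S_A^2-3Y_A^2)+K_0\sum_A\zeta_AS_A^2\Big\}.
\end{aligned}\tag{16}
$$

The averages in Appendix B give $K_0=0$ at NLO, and

$$
\begin{aligned}
N^3j^3K_\parallel&=1+j^{-2}\Big[\tfrac12+\tfrac\eta2+9\sqrt{1-e^2}+(10-2\eta)e^2\Big],\\
N^3j^3K_\perp&=1+j^{-2}\Big[\tfrac\eta2+9\sqrt{1-e^2}+\big(\tfrac{39}4-2\eta\big)e^2\Big],\\
N^3j^3K_A&=1+j^{-2}\Big[\tfrac32+2X_A+\tfrac\eta2+9\sqrt{1-e^2}+\big(\tfrac{27}2+X_A-2\eta\big)e^2\Big].
\end{aligned}\tag{17}
$$

### C. Circular Orbits at NNLO

Let $x=(M\Omega)^{2/3}$, $\gamma=M/r$ and $\varepsilon=r^2\Omega^2$. Nonspinning circular orbits obey [17]

$$
\begin{aligned}
\gamma&=x+\big(1-\tfrac\eta3\big)x^2+\big(1-\tfrac{65}{12}\eta\big)x^3,\qquad \varepsilon=x-\big(2-\tfrac23\eta\big)x^2,\\
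j&=x^{-1/2}\Big[1+\big(\tfrac32+\tfrac\eta6\big)x+\big(\tfrac{27}8-\tfrac{19}8\eta+\tfrac{\eta^2}{24}\big)x^2\Big].
\end{aligned}\tag{18}
$$

The last relation defines $x(L)$ in the Hamiltonian. The individual radii are needed only to 1PN order, where they equal $X_2r$ and $X_1r$.

We first construct $D_A^\mu$. On these orbits, the only off-diagonal component of Eq. (7) in the basis $(\partial_t,\mathbf n,\boldsymbol\lambda,\boldsymbol\ell)$ is $g_{t\lambda}$. Normalizing a triad orthogonal to $u_A^\mu$ gives

$$
D_A=c_A\Big[d_A^\ell\,\boldsymbol\ell+|\mathbf d_A^\perp|\,{\rm Re}\big(e^{i\psi_A}V_A\big)\Big],\qquad V_A=a_A\mathbf n+ib_A(\boldsymbol\lambda\pm w_A\partial_t),\tag{19}
$$

with the upper sign for body 1 and $\dot\psi_A=\Omega-\Omega_A$. Here $c_A=g_{\ell\ell}^{-1/2}d\tau_A/dt$, and

$$
\begin{aligned}
\ln c_1&=-\big(2X_2+\tfrac12X_2^2\big)\gamma-\big(X_2-X_2^2+\tfrac12X_2^3-\tfrac14X_2^4\big)\gamma^2,\\
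a_1&=1+\big(4\eta-\tfrac12X_2^2\big)\varepsilon^2,\qquad w_1=X_2\sqrt\varepsilon\,(1+4\varepsilon),\\
b_1&=1+\tfrac12X_2^2\varepsilon+\big[\tfrac38X_2^4-2X_2(X_1-X_2)\big]\varepsilon^2 .
\end{aligned}\tag{20}
$$

As for point charges in circular motion [18], the two-time integral can be done directly. We take $t=(t_1+t_2)/2$ as the time of the Lagrangian, and define

$$
\theta=\Omega(t_1-t_2),\qquad \bar\omega=\tfrac12(\omega_1+\omega_2)=\tfrac34+\tfrac\eta2 .
$$

Then $\Delta\cdot\Delta=r^2(1-s^2)$, with $s^2=\theta^2/\varepsilon+4\eta\sin^2(\theta/2)$. Inverting this relation,

$$
d(t_1-t_2)=\frac{r}{\sqrt{1+\eta\varepsilon}}\Big(1+\frac{\eta\varepsilon^2s^2}8\Big)ds .
$$

The integrand of Eq. (6) is $-2D_1\cdot D_2\,\delta'-4(D_1\cdot\Delta)(D_2\cdot\Delta)\,\delta''$. It is integrated with

$$
-2\int ds\,s^{2k}\delta'(1-s^2)=1-2k,\qquad -4\int ds\,s^{2k}\delta''(1-s^2)=-(2k-1)(2k-3).\tag{21}
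$$

The components along $\boldsymbol\ell$ contribute only to the $\delta'$ term. For the components in the plane, we discard terms that oscillate with $\psi_1+\psi_2$ or are odd in $\theta$. The remaining parts of $D_1\cdot D_2$ and $(D_1\cdot\Delta)(D_2\cdot\Delta)/r^2$ are $\frac12c_1c_2\,\mathbf d_1^\perp\cdot\mathbf d_2^\perp$ times, respectively,

$$
f_1={\rm Re}\big[e^{-i(1-\bar\omega\varepsilon)\theta}\,V_1^*\cdot V_2\big],\qquad f_2={\rm Re}\big[e^{-i(1-\bar\omega\varepsilon)\theta}Z_1Z_2\big].
$$

Here

$$
Z_1=\frac{V_1^*\cdot\Delta}r=a_1(X_2+X_1\cos\theta)+ib_1\big[X_2(1+4\varepsilon)\theta+X_1\sin\theta\big],
$$

and $Z_2=V_2\cdot\Delta/r$ follows from $1\leftrightarrow2$. Counting $\theta^2$ as $O(\varepsilon)$,

$$
Z_1Z_2=(1+i\theta)\big[e^{i\theta}+i\big(\tfrac92-\eta\big)\varepsilon\theta\big]+\tfrac\eta4\theta^4+\big(9\eta-\tfrac12\big)\varepsilon^2 .
$$

Through $O(\varepsilon^2)$, we therefore have

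$$
\begin{aligned}
f_1&=a_1a_2+b_1b_2(1+w_1w_2\cos\theta)=2+\tfrac\varepsilon2+\big(\tfrac{15}8+8\eta\big)\varepsilon^2-\tfrac\eta2\varepsilon^2s^2,\\
f_2&=1+\big(9\eta-\tfrac12\big)\varepsilon^2-\bar\omega\varepsilon^2s^2+\tfrac\eta4\varepsilon^2s^4 .
\end{aligned}\tag{22}
$$

Applying Eq. (21) yields

$$
\langle\mathcal L_{\rm ex}\rangle=\mathcal P\Big\{d_1^\ell d_2^\ell\Big(1-\frac{\eta\varepsilon^2}8\Big)-\frac12\mathbf d_1^\perp\cdot\mathbf d_2^\perp\Big[1-\frac\varepsilon2-\Big(\frac{27}8-\frac{155}8\eta-\bar\omega\Big)\varepsilon^2\Big]\Big\},\tag{23}
$$

$$
\mathcal P=\frac{c_1c_2}{r^3\sqrt{1+\eta\varepsilon}}=\frac{x^3}{M^3}\Big[1+\frac{1-\eta}2x-\Big(\frac98+\frac{85}6\eta-\frac{\eta^2}{24}\Big)x^2\Big].
$$

The terms of Sec. IV need only Newtonian averages:

$$
\begin{aligned}
\langle\mathcal L_{12}\rangle&=\frac{x^5}{M^3}\Big[\frac{3+64\eta}5d_1^\ell d_2^\ell-\frac{9-8\eta}{10}\mathbf d_1^\perp\cdot\mathbf d_2^\perp\Big],\\
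\langle\mathcal L_{11}\rangle&=-\frac{x^5}{M^3}\Big[\frac{X_2(21-10X_1)}{168}\big(d_1^2-3(d_1^\ell)^2\big)+\frac\eta{15}d_1^2\Big].
\end{aligned}\tag{24}
$$

It remains to add the quadrupole term. The averaged tidal tensor in Eq. (2) is trace free and axisymmetric, so this term is proportional to $S_A^2-3Y_A^2$. Its coefficient is thus fixed by aligned spins. In our notation, the part of the aligned-spin binding energy proportional to the quadrupole constant $C_1$ is [12]

$$
\begin{aligned}
E_Q=\frac{m_2C_1S_1^2x^3}{m_1M^3}\Big\{\frac12&+\Big[\frac54(1+\eta)+\frac53X_1^2\Big]x\\
&+\Big[\frac{63}{16}+\frac{77}{48}\eta-\frac{91}{48}\eta^2+\Big(\frac{31}4-\frac{35}{18}\eta\Big)X_1^2\Big]x^2\Big\}.
\end{aligned}\tag{25}
$$

A perturbation of $\bar H$ at fixed $L$ equals the perturbation of $\bar H-\Omega L$ at fixed $\Omega$. Hence $\delta E(x)=(1-\frac23x\partial_x)\delta\bar H$, and we recover the Hamiltonian by dividing the three terms of Eq. (25) by $-1$, $-\frac53$ and $-\frac73$.

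Combining Eqs. (23)–(25) with Eq. (3), we obtain Eq. (16) with

$$
\boxed{\begin{aligned}
K_\parallel&=x^3\Big[1+\frac{1-\eta}2x-\Big(\frac{21}{40}+\frac{179}{120}\eta-\frac{\eta^2}{24}\Big)x^2\Big],\\
K_\perp&=x^3\Big[1-\frac\eta2x-\Big(\frac65-\frac{161}{40}\eta-\frac{\eta^2}{24}\Big)x^2\Big],\\
K_A&=x^3\Big[1+\frac{3+3X_A+X_A^2}2x+\Big(\frac{27}8+\frac{11}8X_A+\frac{51}{14}X_A^2+\frac{19}{12}X_A^3+\frac{X_A^4}{24}\Big)x^2\\
&\qquad\quad-\frac{25}{1206}X_A(21-10X_A)\,x^2\Big],\\
K_0&=\frac5{24}\eta x^5 .
\end{aligned}}\tag{26}
$$

The last term of $K_A$ and all of $K_0$ come from $\mathcal L_{AA}$. They describe the gravity of the scalar field and have no counterpart at lower order.

The $x^5$ coefficient of $K_\perp$ depends on our choice of canonical spins. Taking $t=t_2$ in place of the midpoint would replace $\bar\omega$ by $\omega_1$ in Eq. (23). This changes the Lagrangian by a total derivative, and corresponds to a canonical transformation generated by a multiple of $\boldsymbol\ell\cdot(\mathbf S_1\times\mathbf S_2)$. The two choices coincide for equal masses.

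### D. Evolution of the Angular Momenta

Hamilton's equations give $\dot{\mathbf S}_A=(\partial\bar H/\partial\mathbf S_A)\times\mathbf S_A$. From Eq. (16),

$$
\boxed{\dot{\mathbf S}_1=\dot{\mathbf S}_1^{\rm GR}+\frac1{2M^3}\Big\{\frac{25}{16}\zeta_{12}\big[K_\perp\mathbf S_2-(K_\perp+2K_\parallel)Y_2\boldsymbol\ell\big]+\frac{603}{112}\frac{m_2}{m_1}\zeta_1K_1Y_1\boldsymbol\ell\Big\}\times\mathbf S_1 .}\tag{27}
$$

The equation for $\mathbf S_2$ follows from $1\leftrightarrow2$, and rotational invariance gives $L\dot{\boldsymbol\ell}=-\dot{\mathbf S}_1-\dot{\mathbf S}_2$. At LO, each coefficient in Eq. (27) reduces to $K/M^3=(1-e^2)^{3/2}/p^3$ with $p=Mj^2$, and we recover the averaged equations of [7].

## VI. Properties of the Precession Equations

### A. Comparison with Known Solutions

Equations (17) and (26) came from different evaluations of the action. They agree where both apply, as one sees by setting $e=0$ and $j^{-6}=x^3[1-(9+\eta)x]$. Three further comparisons test the NNLO terms.

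First, let body 2 be a test dipole. In Schwarzschild coordinates, the scalar field of body 1 is [3]

$$
\varphi=\frac{\mathbf d_1\cdot\mathbf n_1}{r^2}\Big(1+2u+\frac{18}5u^2\Big),\qquad u=\frac{m_1}r .
$$

Averaging $D_2^\mu\partial_\mu\varphi$ on a circular geodesic gives

$$
\begin{aligned}
K_\parallel/x^3&=\sqrt{1-3x}\,\big(1+2x+\tfrac{18}5x^2\big)=1+\tfrac12x-\tfrac{21}{40}x^2+\dots,\\
K_\perp/x^3&=\sqrt{1-2x}\,\Big[2\sqrt{1-3x}\,\big(1+3x+\tfrac{36}5x^2\big)-1-2x-\tfrac{18}5x^2\Big]=1-\tfrac{39}{20}x^2+\dots
\end{aligned}
$$

This calculation uses $t=t_2$, so $\bar\omega=\frac34$ is replaced by $\omega_1=0$. Since $-\frac65-\frac34=-\frac{39}{20}$, both expressions match Eq. (26) at $\eta=0$.

Second, let body 2 be a nonspinning test mass. With $\chi_1=S_1/m_1^2$ and $\mathcal Y=3\cos^2\Theta-1$, where $\Theta$ is the polar angle, the metric of [4] has

$$
\begin{aligned}
\delta g_{tt}&=\zeta_1\chi_1^2u^3\Big[\tfrac{201}{112}\big(1+u+\tfrac{4474}{4221}u^2\big)\mathcal Y-\tfrac5{24}u^2+\dots\Big],\\
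\delta g_{\Theta\Theta}&=\frac{\delta g_{\phi\phi}}{\sin^2\Theta}=\tfrac{201}{112}\zeta_1\chi_1^2r^2u^3\big(1+\tfrac{1420}{603}u+\dots\big)\mathcal Y .
\end{aligned}
$$

The perturbed geodesic action gives $\delta\bar H=-m_2\langle\delta g_{tt}+\Omega^2\delta g_{\Theta\Theta}\rangle/(2\sqrt{1-3x})$. This reproduces $K_0$, and it gives

$$
K_1/x^3=1+\tfrac72x+\big(\tfrac{51}8+\tfrac{14414}{4221}\big)x^2 .
$$

At $X_1=1$, Eq. (26) has the same linear coefficient and the quadratic coefficient $\frac{561}{56}-\frac{275}{1206}$. The two quadratic coefficients are equal. Only the leading term of this metric entered our calculation, through Eq. (3).

Third, we can test the method at finite mass ratio by replacing the dipoles with scalar charges $q_A$. The bulk term becomes $q_1q_2[\frac13(m_1^2+m_2^2)+4m_1m_2]/r^3$, where the factor 4 comes from Eq. (A2). The steps of Sec. V C then give

$$
\delta\bar H=-\frac{q_1q_2\,x}M\Big[1-\Big(\frac12-\frac\eta6\Big)x-\frac{31-31\eta-\eta^2}{24}x^2\Big].
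$$

This reproduces the term linear in $q_1q_2$ in the 2PN binding energy of scalar-tensor gravity [19].

### B. Conserved Quantities

The argument for integrability is known from planetary dynamics and from LO precession [20,21], and it carries over directly. Up to a constant, rotation and time-reversal symmetry restrict the full averaged Hamiltonian to

$$
\bar H=\sum_A\mathcal A_AY_A+\frac12\sum_{A,A'}\mathcal B_{AA'}Y_AY_{A'}+\mathcal C\,\mathbf S_1\cdot\mathbf S_2,
$$

with coefficients that depend on $I_r$ and $L$. It conserves $S_1$, $S_2$, $L$ and the three components of $\mathbf J=L\boldsymbol\ell+\mathbf S_1+\mathbf S_2$.

Subtracting $\frac12\mathcal CJ^2$ from $\bar H$ eliminates $\mathbf S_1\cdot\mathbf S_2$ and leaves a seventh constant,

$$
\mathcal F=\sum_A(\mathcal A_A-\mathcal CL)Y_A+\frac12\sum_{A,A'}\mathcal B_{AA'}Y_AY_{A'} .
$$

In GR at LO, $\mathcal F$ is a function of the effective spin found by Racine [22]. Its dCS part through NNLO is

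$$
\delta\mathcal F=\frac1{2M^3}\Big\{\frac{603}{224}\sum_A\frac{m_B}{m_A}\zeta_AK_AY_A^2-\frac{25}{16}\zeta_{12}\big[K_\perp L(Y_1+Y_2)+(K_\perp+2K_\parallel)Y_1Y_2\big]\Big\}.\tag{28}
$$

The point $(Y_1,Y_2)$ thus moves on a conic. Its motion obeys $L\dot Y_1=\mathcal V\,\partial\mathcal F/\partial Y_2$ and $L\dot Y_2=-\mathcal V\,\partial\mathcal F/\partial Y_1$, where $\mathcal V=\boldsymbol\ell\cdot(\mathbf S_1\times\mathbf S_2)$ satisfies

$$
\mathcal V^2=(S_1^2-Y_1^2)(S_2^2-Y_2^2)-(\mathbf S_1\cdot\mathbf S_2-Y_1Y_2)^2 .
$$

Since $J^2$ fixes $\mathbf S_1\cdot\mathbf S_2$ in terms of the $Y_A$, the nutation reduces to one quadrature for any mass ratio.

### C. Size of the New Terms

Consider a circular binary with $m_1=m_2$ and $\mathbf S_1=\mathbf S_2$, a configuration that the evolution preserves. Equation (27) shifts the precession vector of each spin by

$$
\delta\boldsymbol\Omega=\frac{39}{112}\frac{\zeta_1Y_1x^3}{M^3}\Big(1+\frac{407}{24}x+43.2\,x^2\Big)\boldsymbol\ell,\tag{29}
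$$

where the last coefficient is rounded. The LO term is small because the quadrupole and dipole contributions, $603/224$ and $-525/224$, nearly cancel. The cancellation does not recur at higher order.

For two $10M_\odot$ BHs, the NLO term is 36% of the LO term at a wave frequency of 10 Hz. It equals the LO term at $x=24/407$, or about 46 Hz. At that point the NNLO term is about 15% of either. For such binaries, the LO equations capture less than half of the dCS torque at higher frequencies.

## VII. Discussion

We have extended the dCS precession equations by two PN orders for circular orbits and by one order for eccentric orbits. The same Hamiltonian gives the aligned-spin binding energy through 4PN order, via $\delta E=(1-\frac23x\partial_x)\delta\bar H$.

The results are linear in $\xi$ and quadratic in the spins. Higher multipoles and further spin couplings first appear at 3.5PN order. The NLO equations therefore also apply to rapidly rotating BHs, once Eq. (3) is replaced by the spin-dependent moments (see [23] for the quadrupole). Reaching 4PN accuracy for such BHs would require the cubic and quartic spin interactions as well.

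We have not averaged the NNLO action over eccentric orbits, and we have not treated radiation reaction. Extending the waveforms of [8] to the accuracy reached here will require the corresponding corrections to the scalar and tensor fluxes.

## Appendix A: The Mixed Two-Center Integral

The function $g=\ln(r_1+r_2+r)$ satisfies $\nabla^2g=1/(r_1r_2)$ [15]. With $\partial_A=\partial/\partial\mathbf y_A$, the mixed part of Eq. (5) is solved by

$$
\Pi_{ij}=-2\partial_{1(i}\partial_{2j)}g+\delta_{ij}\,\partial_1\cdot\partial_2\,g .
$$

Its divergence and its regularized value at body 1 are

$$
\partial_i\Pi_{ij}=\frac{n_j}{r^2}\Big(\frac1{r_1}-\frac1{r_2}\Big),\qquad \Pi_{ij}(\mathbf y_1)=\frac{\delta_{ij}-4n_in_j}{2r^2}.
$$

We place the scalar sources at independent points $\mathbf y_A'$ and define

$$
F=\frac1\pi\int d^3x\,\Pi_{ij}\,\partial_i\frac1{r_1'}\,\partial_j\frac1{r_2'} .\tag{A1}
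$$

Writing $\Pi_{ij}$ as the inverse Laplacian of its source shows that $F$ is symmetric under exchange of the primed and unprimed points. We need $I_{ab}=\partial'_{1a}\partial'_{2b}F$ at $\mathbf y_A'=\mathbf y_A$, which has the form $(\kappa_1\delta_{ab}+\kappa_2n_an_b)/r^5$. We fix its trace and divergence by integration by parts, in the manner of [24].

Two inputs are required. The first is $F$ at coincidence. In spheroidal coordinates $r_{1,2}=\frac r2(\sigma\mp\nu)$, one finds $\Pi_{ij}n_1^in_2^j=(1-\sigma\nu^2)/(2r_1r_2)$. Expanding in $\nu/\sigma$,

$$
F=\frac8{r^3}\int_1^\infty\! d\sigma\int_{-1}^1\! d\nu\,\frac{1-\sigma\nu^2}{(\sigma^2-\nu^2)^2}=\frac8{r^3}\sum_{k\ge0}\frac1{(2k+1)(2k+3)}=\frac4{r^3}.\tag{A2}
$$

The second is $\Lambda=\partial_1'^2F$ at $\mathbf y_1'=\mathbf y_1$, where the Laplacian produces a delta function. With $r'\mathbf n'=\mathbf y_1-\mathbf y_2'$,

$$
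\Lambda=4\,\partial_i\Big(\Pi_{ij}\partial_j\frac1{r_2'}\Big)\Big|_{\mathbf y_1}=\frac{4\,\mathbf n\cdot\mathbf n'}{r^3r'^2}-\frac{8[3(\mathbf n\cdot\mathbf n')^2-1]}{r^2r'^3}.\tag{A3}
$$

At coincidence, $\Lambda=-12/r^5$ and $(\partial'_{2b}-\partial_{2b})\Lambda=-20n_b/r^6$.

For the trace, we use

$$
2\partial_1'\cdot\partial_2'=(\partial_1'+\partial_2')^2-\partial_1'^2-\partial_2'^2 .
$$

The first operator becomes a Laplacian on $\Pi_{ij}$. It gives $-\pi^{-1}\int d^3x\,r_1^{-4}r_2^{-4}$, which vanishes by the Riesz formula. Thus $I_{aa}=-\Lambda=12/r^5$.

For the divergence, note that $\partial/\partial\mathbf r$ acts on a coincidence value as $\partial_1+\partial_1'$, or equivalently as $-(\partial_2+\partial_2')$. We use

$$
2(\partial_1+\partial_1')\cdot\partial_1'=(\partial_1+\partial_1')^2+\partial_1'^2-\partial_1^2 .
$$

The symmetry of $F$ then gives

$$
2\partial_aI_{ab}=-\frac12\partial_b\nabla^2\frac4{r^3}+(\partial'_{2b}-\partial_{2b})\Lambda=\frac{40n_b}{r^6}.
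$$

The two conditions read $3\kappa_1+\kappa_2=12$ and $5\kappa_1+3\kappa_2=-20$, so

$$
I_{ab}=\frac{14\delta_{ab}-30n_an_b}{r^5}.\tag{A4}
$$

## Appendix B: Averages over Eccentric Orbits

Set $M=1$ and $u=1/r$. The 1PN Hamiltonian per reduced mass is [17]

$$
E=\frac{\mathbf p^2}2-u+\frac{3\eta-1}8\mathbf p^4-\frac u2\big[(3+\eta)\mathbf p^2+\eta p_r^2\big]+\frac{u^2}2 .
$$

In action variables it becomes

$$
E=-\frac1{2N^2}-\frac3{jN^3}+\frac{15-\eta}{8N^4}.
$$

Hamilton's equations give

$$
\dot\phi=ju^2\big[1-(1-3\eta)E-(4-2\eta)u\big],
$$

$$
j^2\frac{d^2u}{d\phi^2}+(j^2-6+3\eta)u=1+(4-3\eta)E+\tfrac32\eta j^2u^2 .
$$

Let an overline denote the average in $\phi$ over one radial period. At Newtonian order, $\overline{u^2}=(\frac32+Ej^2)/j^4$. Averaging the second equation then gives

$$
j^2\bar u=1+\big(4-\tfrac32\eta\big)E+\big(6-\tfrac34\eta\big)j^{-2}.
$$

The first equation converts this into a time average. With $\Omega=\partial_NE+\partial_jE$,

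$$
\begin{aligned}
\langle u^3\rangle&=\frac\Omega j\Big\{\big[1+(1-3\eta)E\big]\bar u+(4-2\eta)\overline{u^2}\Big\}\\
&=\frac1{N^3j^3}\Big\{1+\frac1{j^2}\Big[3+9\sqrt{1-e^2}+\Big(12-\frac{15}4\eta\Big)e^2\Big]\Big\}.
\end{aligned}\tag{B1}
$$

The other averages are needed only on a Keplerian orbit:

$$
\langle u^4\rangle=\frac{2+e^2}{2N^3j^5},\qquad \langle u^3\dot r^2\rangle=\frac{e^2}{2N^3j^5},\qquad \langle u^3v^2\rangle=\frac{1+2e^2}{N^3j^5}.\tag{B2}
$$

Inserting these into $\langle T_{ij}\rangle$ and Eqs. (14) and (15) gives Eq. (17).
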